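\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Spreading fronts of the bidomain model and the Wulff shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the large-time shape of expanding waves in the bidomain model of cardiac tissue, which is anisotropic and nonlocal and has no comparison principle. We assume that the Frank diagram is strongly convex and that planar waves are linearly stable in every direction. We prove that a wave issued from a large convex set exists for all times and spreads with the Wulff shape, up to an explicit logarithmic delay and a convergent shift depending on the direction. Fronts, pulses and gating variables are allowed. For the bidomain Allen--Cahn equation, the initial datum may be a characteristic function, and the stability assumption is verified in two parameter regimes.
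\end{abstract}

\section{Introduction}

We consider the spreading of localized excitations for equations of the form
\begin{equation}\label{eq}
u_t=-E\cL u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
where $N\ge2$, $u$ takes values in $\R^m$, $f$ is smooth and $E={\rm diag}(E_1,\dots,E_m)$ with $E_j\ge0$. The operator $\cL$ is a Fourier multiplier. Its symbol $Q(k)$ is even, homogeneous of degree two, and smooth and positive for $k\ne0$. Solutions are bounded mild solutions.

The main example is the bidomain model, the standard description of electrical activity in the heart:
$$v_t=\dv(\sigma_i\nabla v_i)+F(v,w),\quad \dv(\sigma_i\nabla v_i+\sigma_e\nabla v_e)=0,\quad v=v_i-v_e,\quad w_t=G(v,w).$$
Here $\sigma_i,\sigma_e$ are symmetric positive definite matrices and $w$ is the vector of gating variables. Eliminating $v_i$ and $v_e$ gives \eqref{eq} with
\begin{equation}\label{bid}
Q(k)=\frac{(\sigma_ik\cdot k)(\sigma_ek\cdot k)}{(\sigma_i+\sigma_e)k\cdot k},\qquad E={\rm diag}(1,0,\dots,0).
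\end{equation}
We speak of the \emph{Allen--Cahn case} when $m=1$, $E=1$ and $f$ is bistable: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, $f(0)=f(1)=0$, $f'(0)<0$, $f'(1)<0$ and $\int_0^1f>0$. Even in this case there is no comparison principle unless $Q$ is a quadratic form, because the kernel of $e^{-t\cL}$ changes sign.

\begin{definition}[Planar waves]
A planar wave is a pair $(\phi,c)$, where $c>0$ and $\phi$ is a smooth nonconstant solution of $E\phi''+c\phi'+f(\phi)=0$ which converges exponentially, with all its derivatives, to zeros $\phi_\pm$ of $f$ as $\xi\to\pm\infty$.
\end{definition}

For every $p$ on the \emph{Frank diagram} $\Sigma=\{Q=1\}$, the function $\phi(p\cdot x-ct)$ solves \eqref{eq}. In a unit direction $e$, the profile and the speed are thus $U_e(\xi)=\phi(\xi/\sqrt{Q(e)})$ and $c_e=c\sqrt{Q(e)}$. We set
$$\gamma(x)=\max_{p\in\Sigma}p\cdot x,\qquad W=\{\gamma\le1\},\qquad \omega_p=\tfrac12\nabla Q(p).$$
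The set $cW=\{x;\ x\cdot e\le c_e\text{ for all }e\}$ is the \emph{Wulff shape} of the speeds.

Let us recall what is known. In the Allen--Cahn case with $\cL=-\Delta$, large data spread with speed $c$ \cite{AW}, the front lags by $\frac{N-1}{c}\ln t$ \cite{U}, and nonradial data leave a permanent shift depending on the direction \cite{R,Y}. Matano, Mori and Nara \cite{MMN1} obtained the Wulff shape for a quasilinear anisotropic Allen--Cahn equation. For periodic media we refer to Guo \cite{G} and to Guo, Hamel and Rossi \cite{GHR}. All these works deal with scalar equations having a comparison principle. For systems with local diffusion, Kapitula \cite{Ka} and de Rijk and van Winden \cite{RW} proved nonlinear stability near a single planar wave.

For the bidomain model, the eikonal and eikonal-curvature laws used in cardiac modelling were derived by formal asymptotics \cite{BCP,CGR,Ke}. Mori and Matano \cite{MM} studied the spectrum of planar fronts in the two-dimensional Allen--Cahn case. They showed that stability under long waves is governed by the convexity of the Frank diagram, and that instabilities at intermediate wavelengths can occur even when the diagram is convex. Nonlinear stability of planar fronts was proved in strips \cite{MMN2}, and the large-time dynamics were explored numerically in \cite{MMNS}. To our knowledge it has remained open, when $\sigma_i$ and $\sigma_e$ are not proportional, whether localized solutions spread with the Wulff shape. We prove that they do, for large convex data, whenever the planar waves are stable.

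To define stability, let $X=C_0(\R;\mathbb C^m)$ and $D_\xi=-i\partial_\xi$. For $p\in\Sigma$ and $\kappa\perp\omega_p$, the perturbations $e^{i\kappa\cdot x}w(t,p\cdot x-ct)$ of the planar wave are governed by
$$\cA_p(\kappa)=-E\,Q(pD_\xi+\kappa)+c\partial_\xi+f'(\phi).$$
For $\kappa=0$ this is $\cA_0=E\partial_\xi^2+c\partial_\xi+f'(\phi)$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] $D^2Q(k)$ is positive definite for $k\ne0$.
\item[(A2)] There is a planar wave such that $\|e^{t\cA_0}-\Pi\|_{X\to X}\le Ce^{-\nu t}$, where $\nu>0$ and $\Pi w=\langle\phi^*,w\rangle\phi'$ for some $\phi^*\in X^*$. Moreover $\mu:=\langle\phi^*,E\phi'\rangle>0$. The block of $f'(\phi(\xi))$ corresponding to the indices with $E_j=0$, if there are any, has a uniformly negative definite symmetric part.
\item[(A3)] For all $p\in\Sigma$ and $0\ne\kappa\perp\omega_p$, one has $\|e^{t\cA_p(\kappa)}\|_{X\to X}\to0$ as $t\to+\infty$.
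\end{itemize}
The last condition in (A2) holds for the gating equations of Hodgkin--Huxley and of FitzHugh--Nagumo with a decaying recovery variable.

Our first result verifies these assumptions in the Allen--Cahn case. The eigenvalue problem in it is that of \cite{MM}, where several stability criteria are given for $N=2$. We include a proof of the form that we need.

\begin{theorem}\label{th1}
In the Allen--Cahn case, (A2) holds with $\mu=1$. Under (A1), assumption (A3) holds if no $\cA_p(\kappa)$ with $\kappa\neq0$ has an eigenfunction in $H^2(\R)$ with an eigenvalue of nonnegative real part. Furthermore, (A3) holds in each of the following situations:
\begin{itemize}
\item[(a)] $f$ is given, and $Q$ is close enough in $C^4(\mathbb S^{N-1})$ to a given positive definite quadratic form;
\item[(b)] $Q$ is any symbol satisfying (A1), and $f(u)=u(1-u)(u-\theta)$ with $\frac12-\theta>0$ small enough.
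\end{itemize}
\end{theorem}

For \eqref{bid}, case (a) applies when $\sigma_e$ is close to a multiple of $\sigma_i$.

By a \emph{smooth convex body} we mean a compact convex set $\Omega$ whose boundary is $C^\infty$ with positive Gauss curvature. If $H_\Omega$ is its support function, the signed $\gamma$-distance to the boundary of $R\Omega$ is
$$d_R(x)=\max_{p\in\Sigma}\big(p\cdot x-RH_\Omega(p)\big).$$
The next two theorems are our main results.

\begin{theorem}\label{th2}
Assume (A1)--(A3). Let $\Omega$ be a smooth convex body and let $0<\delta\le1/20$. There is $R_0$ such that, if $R\ge R_0$ and $u_0$ is uniformly continuous with $\|u_0-\phi(d_R)\|_{L^\infty}\le R^{-2\delta}$, then the solution of \eqref{eq} with initial datum $u_0$ is global. Moreover, there is a continuous function $\Theta:\Sigma\to\R$ such that, as $t\to+\infty$,
\begin{equation}\label{main}
\sup_{x\ne0}\Big|u(t,x)-\phi\Big(\gamma(x)-ct+\frac{\mu(N-1)}{c}\ln t-\Theta(\nabla\gamma(x))\Big)\Big|=O(t^{-\delta}\ln t).
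\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
In the Allen--Cahn case, assume (A1) and (A3), and let $\Omega$ be a smooth convex body. For all large $R$, the solution with $u_0={\bf 1}_{R\Omega}$ is global and satisfies \eqref{main} with $\mu=1$ and some $\delta>0$. In particular, $u(t,tx)$ tends to $1$ for $x$ in the interior of $cW$ and to $0$ for $x\notin cW$.
\end{theorem}

\begin{remark}\rm
For $\cL=-\Delta$, Theorem \ref{th2} gives the existence of expanding spherical fronts and pulses of reaction-diffusion systems, and their persistence under nonradial perturbations. We do not treat nonconvex Frank diagrams or arbitrary initial sets. For models with gating variables, (A2) and (A3) are hypotheses which we do not verify.
\end{remark}

Our construction is related to an idea of Guo \cite{G}: when the fronts depend smoothly on their direction, the direction can be made a function of the position, at the price of an error of the size of the curvature. In \cite{G} the direction is $\pm x/|x|$, and the resulting functions serve as sub- and supersolutions. Here it is the normal to the level sets of $d_R$, in the spirit of the Wulff-shaped barriers of \cite{MMN1}. As comparison is not available, we compute the error to leading order. We then remove what remains by correcting the position of the wave at discrete times. The use of a modulated phase goes back to \cite{Ka}, and the restarting procedure is reminiscent of the renormalization method of \cite{BKL}.

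Section 2 contains estimates on $\cL$ and on the linearization at planar waves, together with the proof of Theorem \ref{th1}. In Section 3 we build curved waves, establish two key lemmas and deduce Theorems \ref{th2} and \ref{th3}.

\section{Properties}

The letters $C$ and $\nu$ denote positive constants which may change from line to line and are independent of $p\in\Sigma$. We write $\|\cdot\|$ for the supremum norm and for the associated operator norms. We fix a smooth function $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$, and we use the same letter in every dimension. Assumption (A1) is in force.

\subsection{General properties}

\begin{lemma}\label{heat}
Let $\Gamma_t(x)=t(\sqrt t+|x|)^{-N-2}$. The kernel of $e^{-t\cL}$ is bounded in absolute value by $C\Gamma_t$, and $\Gamma_t*\Gamma_s\le C\Gamma_{t+s}$. Furthermore, with $\chi_L=\chi(\cdot/L)$ and $L\ge1$,
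\begin{equation}\label{comm}
\|e^{-t\cL}v\|_{C^{3/2}}\le C(1+t^{-3/4})\|v\|,\qquad \|[\cL,\chi_L]v\|\le CL^{-1}\|v\|_{C^{3/2}}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $t=1$. The symbol $e^{-Q}$ is the sum of a Schwartz function and of the dyadic pieces of $e^{-Q}-1$ located at $|k|\approx2^j$, $j\le0$. The kernel of such a piece is at most $C_n2^{(N+2)j}(1+2^j|x|)^{-n}$ for every $n$. Summation gives the bound $C\Gamma_1$ for the kernel, and likewise for its derivatives. The first inequality in \eqref{comm} follows by scaling and interpolation.

For $|x|\le\sqrt{t+s}$, bound $\Gamma_t*\Gamma_s(x)$ by the $L^\infty$ norm of the wider factor times the $L^1$ norm of the other. For $|x|\ge\sqrt{t+s}$, use that one of $|y|$, $|x-y|$ is at least $|x|/2$. This proves the convolution inequality.

Finally, $\cL$ is the sum over $j\in\mathbb Z$ of the convolutions with $k_j(z)=2^{(N+2)j}k_0(2^jz)$, where $k_0$ is a Schwartz function whose moments all vanish. The $j$-th term of the commutator is
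$$\int k_j(z)\,\big(\chi_L(x-z)-\chi_L(x)\big)\,v(x-z)\,dz.$$
For $j\le0$ it is at most $C2^jL^{-1}\|v\|$. For $j>0$, the factor multiplying $k_j$ is a polynomial in $z$ up to an error $CL^{-1}\|v\|_{C^{3/2}}(|z|^{5/2}+|z|^4)$. The term is therefore at most $C2^{-j/2}L^{-1}\|v\|_{C^{3/2}}$.
\end{proof}

For $p\in\Sigma$, put $A_p=\frac12D^2Q(p)$ and $\widetilde Q_p(k)=Q(k)-A_pk\cdot k$. Euler's identity gives $A_pp=\omega_p$ and $p\cdot\omega_p=1$. Hence, for $\kappa\perp\omega_p$,
$$\cA_p(\kappa)=\cA_0-EB_p(\kappa),\qquad B_p(\kappa)=q_p(\kappa)+\widetilde Q_p(pD_\xi+\kappa),\qquad q_p(\kappa)=A_p\kappa\cdot\kappa\ge\nu|\kappa|^2.$$

\begin{lemma}\label{symb}
Let $k'\in\R^{N-1}$ denote orthonormal coordinates of the orthogonal projection of $k$ on $p^\perp$. Then
\begin{equation}\label{cubic}
\widetilde Q_p(k)=\sum_{|\alpha|=3}m_\alpha(k)\,(k')^\alpha,
\end{equation}
where the $m_\alpha$ are homogeneous of degree $-1$ and smooth for $k\ne0$, uniformly in $p$. The operators $B_p(\kappa)$ are bounded on $X$ and norm-continuous in $(p,\kappa)$, and
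\begin{equation}\label{B}
\|\partial_\kappa^\beta B_p(\kappa)\|\le C_\beta|\kappa|^{2-|\beta|},\qquad \|(B_p(\kappa)-q_p(\kappa))\phi'\|\le C|\kappa|^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q$ is even and homogeneous, $\widetilde Q_p$ and its derivatives of order at most two vanish on $\R p\setminus\{0\}$. Use Taylor's formula in $k'$ near this line, and divide by $\sum_j(k'_j)^4$ away from it. A partition of unity on the sphere gives \eqref{cubic}.

If $k=\zeta p+\kappa$, then $k'$ is a linear function of $\kappa$ alone, and $|k|\approx|\zeta|+|\kappa|$. Thus, for $|\kappa|=1$, the function $\zeta\mapsto\partial_\kappa^\beta\widetilde Q_p(\zeta p+\kappa)$ and its derivative are $O(1/(1+|\zeta|))$. This function is bounded in $H^1(\R)$ and depends continuously on $(p,\kappa)$ in that space. It is therefore the Fourier transform of a function $g$ bounded in $L^1\cap L^2$. By homogeneity, for general $\kappa$ the corresponding operator is the convolution with $|\kappa|^{3-|\beta|}g(|\kappa|\xi)$. The $L^1$ bound gives the first estimate in \eqref{B}. The $L^2$ bound and the Cauchy--Schwarz inequality give the second.
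\end{proof}

\subsection{Linearization at planar waves}

\begin{lemma}\label{low}
Under (A2), there is $\kappa_0>0$ such that $\|e^{t\cA_p(\kappa)}\|\le Ce^{-\nu|\kappa|^2t}$ for $|\kappa|\le\kappa_0$ and $t\geq0$.
\end{lemma}

\begin{proof}
Let $\kappa\neq0$ be small. Write $w(t)=e^{t\cA_p(\kappa)}w_0=a(t)\phi'+w^\perp(t)$ with $\Pi w^\perp=0$. Set $\beta=\mu q_p(\kappa)/2$ and $Y=\sup_{0\le t\le T}e^{\beta t}\|w(t)\|$. By Duhamel's formula, (A2) and \eqref{B}, on $[0,T]$,
$$\|w^\perp(t)\|\le Ce^{-\nu t}\|w_0\|+C|\kappa|^2Ye^{-\beta t},\qquad |a'+2\beta a|\le C|\kappa|^{5/2}|a|+C|\kappa|^2\|w^\perp\|.$$
Integrating the second inequality gives $|a(t)|\le Ce^{-\beta t}(\|w_0\|+|\kappa|^{1/2}Y)$. Hence $Y\le C\|w_0\|+C|\kappa|^{1/2}Y$, and $Y\le C\|w_0\|$ when $\kappa$ is small.
\end{proof}

Given $p\in\Sigma$, we use the coordinates $x=\xi\omega_p+y$ with $y\in p^\perp$. Their dual variables are $\zeta$ and $\kappa$, where $k=\zeta p+\kappa$ and $\kappa\perp\omega_p$. Let $S_p(t)$ be the semigroup on $C_0(\R^N;\mathbb C^m)=C_0(p^\perp;X)$ generated by
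$$\cA_p=-E\cL+c\partial_\xi+f'(\phi(\xi)).$$
It is the Fourier multiplier in $y$ with symbol $e^{t\cA_p(\kappa)}$. The projection $\Pi$ acts in the variable $\xi$.

\begin{lemma}\label{lin}
Under (A2) and (A3), for all $t\ge0$,
$$\|S_p(t)\|\le C,\qquad \|S_p(t)(1-\Pi)\|\le C(1+t)^{-1}.$$
Moreover, for $t\ge2$ and $g\in C_0(\R^N;\R^m)$, there is a real function $a(y)$ such that
\begin{equation}\label{struct}
\|S_p(t)g-a(y)\phi'(\xi)\|\le Ct^{-1}\|g\|,\qquad \|a\|+\sqrt t\,\|\nabla a\|\le C\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $p$. Bounded times are covered by Lemma \ref{heat} and Gronwall's inequality. Let $P_J$ be the multiplier $\chi(\kappa/J)$. It is bounded uniformly in $J$ and commutes with $S(t)$ and $\Pi$.

\emph{Step 1: high frequencies.} We have $\|(1-P_{J/2})e^{-t\cL}\|\le Ce^{-\nu J^2t}$. Indeed, scaling reduces this to $J=1$. The bound is then clear for $t\le1$. For $t\ge1$, each derivative of the symbol is $O(e^{-\nu t(1+|k|^2)})$.

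Let $w=(1-P_J)S(t)g$, so that $w=(1-P_{J/2})w$. Let $n_1(t)$ and $n_0(t)$ be the norms of its components with $E_j>0$ and $E_j=0$, respectively. For the first ones we use Duhamel's formula. For the others we integrate along characteristics, using the last condition in (A2). This gives
\begin{align*}
n_1(t)&\le Ce^{-\nu J^2t}\|g\|+C\int_0^te^{-\nu J^2(t-s)}(n_0+n_1)(s)\,ds,\\
n_0(t)&\le Ce^{-\nu t}\|g\|+C\int_0^te^{-\nu(t-s)}n_1(s)\,ds.
\end{align*}
Thus $Y_i=\sup_{t\le T}e^{\nu t/2}n_i(t)$ satisfy $Y_1\le C\|g\|+CJ^{-2}(Y_0+Y_1)$ and $Y_0\le C\|g\|+CY_1$. We fix $J$ large and obtain $\|(1-P_J)S(t)\|\le Ce^{-\nu t}$.

\emph{Step 2: low frequencies.} By (A3), norm-continuity and compactness, the bound of Lemma \ref{low} extends to $|\kappa|\le2J$, with other constants. A derivative $\partial_\kappa^\beta e^{t\cA(\kappa)}$ is a finite sum of $j$-fold Duhamel integrals, $1\le j\le|\beta|$, each containing $j$ derivatives of $B$. Hence \eqref{B} yields
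$$\|\partial_\kappa^\beta e^{t\cA(\kappa)}\|\le Ct|\kappa|^{2-|\beta|}e^{-\nu t|\kappa|^2}\quad\text{for }1\le|\beta|\le N,\ 0<|\kappa|\le2J.$$
Also, $\|e^{t\cA(\kappa)}-e^{t\cA_0}\|\le Ct|\kappa|^2$.

Suppose that an operator-valued symbol $n(\kappa)$ satisfies
$$\|\partial_\kappa^\beta n(\kappa)\|\le b\,|\kappa|^{-|\beta|}\min\big(\sqrt t|\kappa|,(\sqrt t|\kappa|)^{-1}\big)\quad\text{for }|\beta|\le N.$$
Its dyadic piece at $|\kappa|\approx2^j$ has a kernel bounded by $Cb\min(2^j\sqrt t,(2^j\sqrt t)^{-1})\,2^{j(N-1)}(1+2^j|y|)^{-N}$. The multiplier therefore has norm at most $Cb$. We apply this to $\chi(\kappa/J)$ times each of the symbols
$$e^{t\cA(\kappa)}-e^{-t|\kappa|^2}e^{t\cA_0},\qquad \kappa\,e^{t\cA(\kappa)},\qquad EB(\kappa)e^{t\cA(\kappa)},\qquad e^{t\cA(\kappa)}EB(\kappa).$$
With $S^\flat=P_JS$, we get, for $t\ge1$,
$$\|S^\flat(t)\|\le C,\qquad\|\nabla_yS^\flat(t)\|\le Ct^{-1/2},\qquad \|EBS^\flat(t)\|+\|S^\flat(t)EB\|\le Ct^{-1}.$$

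\emph{Step 3: conclusion.} The identity
$$S^\flat(t)=e^{t\cA_0/2}S^\flat(t/2)-\int_{t/2}^te^{(t-s)\cA_0}EBS^\flat(s)\,ds$$
and (A2) give $\|(1-\Pi)S^\flat(t)\|\le C/t$ for $t\geq2$. The same identity with the factors in reverse order gives $\|S^\flat(t)(1-\Pi)\|\le C/t$. Together with Step 1, this proves the lemma, with $a$ the real part of $\langle\phi^*,S^\flat(t)g\rangle$.
\end{proof}

\subsection{Stability in the Allen--Cahn case}

\begin{proof}[Proof of Theorem \ref{th1}]
It is classical that there is a decreasing front with $\phi_-=1$, $\phi_+=0$ and $c>0$ \cite{FM}. It is also classical that $0$ is a simple eigenvalue of the sectorial operator $\cA_0$, and that the rest of the spectrum lies in a half-plane ${\rm Re}\,\lambda\le-\nu$ \cite[Section 5.4]{H}. This is (A2), and $\mu=\langle\phi^*,\phi'\rangle=1$.

\emph{Step 1: the spectral criterion.} Fix $p$ and $\kappa\ne0$. The operator $\cA_p(\kappa)$ is sectorial. If its semigroup does not decay, its spectrum has a point $\lambda$ of maximal real part, with ${\rm Re}\,\lambda\ge0$. Such a point is an approximate eigenvalue: there are $w_n$ with $\|w_n\|=1=|w_n(\xi_n)|$ and $(\cA_p(\kappa)-\lambda)w_n\to0$. The $w_n$ are bounded in $C^2$. Pass to a locally uniform limit of $w_n$ if $(\xi_n)$ has a bounded subsequence, and of $w_n(\cdot+\xi_n)$ otherwise. We obtain a bounded function $w\ne0$ which solves either $\cA_p(\kappa)w=\lambda w$, or the same equation with $f'(\phi)$ replaced by one of the constants $f'(\phi_\pm)$.

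The symbols $\lambda+Q(\zeta p+\kappa)-ic\zeta-f'(\phi_\pm)$ are smooth and elliptic in $\zeta$, and have positive real part. Their reciprocals are the Fourier transforms of bounded, rapidly decreasing functions $g_\pm$. This excludes the second alternative. In the first one, $w=g_\pm*[(f'(\phi)-f'(\phi_\pm))w]$. Hence $w$ decays rapidly at both ends, and $w\in H^2(\R)$.

\emph{Step 2: case (a).} Here $q_p(\kappa)\ge\nu|\kappa|^2$ with a fixed $\nu$, and the $m_\alpha$ in \eqref{cubic} are as small as we wish in $C^1(\mathbb S^{N-1})$. The proof of Lemma \ref{symb} gives $\|B_p(\kappa)-q_p(\kappa)\|\le\eps|\kappa|^2$ with $\eps$ small. Since $\|e^{t\cA_0}\|\le C$, Gronwall's inequality yields $\|e^{t\cA_p(\kappa)}\|\le Ce^{-(\nu-C\eps)|\kappa|^2t}$.

\emph{Step 3: case (b).} Here $\phi=(1+e^{\xi/\sqrt2})^{-1}$ and $c=\sqrt2(\frac12-\theta)$. For $\theta$ near $\frac12$, the operator $\cA_0$ is a small relatively bounded perturbation of the one for $\theta=\frac12$, and $\phi'$ stays in its kernel. The constants in (A2), and hence $\kappa_0$ in Lemma \ref{low}, are therefore uniform. It remains to consider $|\kappa|\ge\kappa_0$.

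By (A1) and $\nabla Q(\zeta p)\cdot\kappa=0$, we have $Q(\zeta p+\kappa)\ge\zeta^2+\nu|\kappa|^2$. The operator $\partial_\xi^2+f'(\phi)-c^2/4$ annihilates the positive function $-e^{c\xi/2}\phi'$, so it is nonpositive on $L^2(\R)$. Testing the eigenvalue equation against its eigenfunction gives ${\rm Re}\,\lambda\le c^2/4-\nu\kappa_0^2$. This is negative for small $c$, and Step 1 applies.
\end{proof}

\section{Spreading with the Wulff shape}

We now assume (A1)--(A3), fix $\Omega$ and $\delta$, and write $d=d_R$. Constants are independent of $R$ and $t$ unless stated otherwise.

\subsection{Curved waves}

Let $H=\sqrt Q$, which is the support function of $W$. There is $\eps_0\in(0,\frac12)$ such that $RH_\Omega+rH$ is the support function of a smooth convex body for every $r\ge-\eps_0R$. This body is $\{d\le r\}$, and its boundary is parametrized by
$$Z(r,p)=R\nabla H_\Omega(p)+r\omega_p,\qquad p\in\Sigma.$$
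The inverse of $Z$ is $x\mapsto(d(x),p(x))$, where $p(x)=\nabla d(x)$. In particular, $p(x)$ is constant along the rays $r\mapsto Z(r,p)$. After division by $R+r$, these bodies form a compact smooth family. Consequently,
\begin{equation}\label{geo}
|D^jp(x)|\le C_j(R+d(x))^{-j}.
\end{equation}
The anisotropic mean curvature $\tr(A_{p(x)}D^2d)=\dv\omega_{p(x)}$ takes at $Z(r,p)$ the value
\begin{equation}\label{M}
M(r,p)=\tr\big[(RD^2H_\Omega(p)+rD^2H(p))^{-1}D^2H(p)\big],
\end{equation}
where the Hessians are viewed as isomorphisms from $T_p\Sigma$ to $p^\perp$. For a function $g$ on $\Sigma$, we set
$$b(t,p)=\mu\int_0^tM(cs,p)\,ds,\qquad \cD_tg(p)=\tr\big(A_pD_x^2[g(p(x))]\big)\big|_{x=Z(ct,p)}.$$

We shall use the following functions of $t\geq0$:
$$\Lambda=R+t,\qquad\tau=R^\delta+t,\qquad \ell=\tau^{1/20},\qquad\rho=\Lambda^{-\delta}\tau^{-1},\qquad\eta=\ell^2\rho.$$
The corrections will be made at the times defined by $t_0=0$ and $t_{n+1}=t_n+\ell(t_n)^2$. An index $n$ means evaluation at $t_n$. For large $R$, each of the five functions varies by a factor at most $2$ on $[t_n,t_{n+1}]$.

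In this section, $o(Y)$ denotes a quantity bounded by $C\Lambda^{-\beta}Y$ for some $\beta>0$. In particular, $o(Y)\ln\Lambda=o(Y)$. Since $\Lambda^\delta\le\tau\le\Lambda$ and $\delta\le1/20$, we have
\begin{equation}\label{scales}
\ell^{-1}=o(1),\qquad\Lambda^{-6/5}=o(\rho),\qquad \Lambda^{-1}+\rho\ln\Lambda=o(\eta),\qquad \ell^2\eta=o(1).
\end{equation}

Given $K>0$, we call $h(t,p)$ \emph{$K$-admissible} if $h(0,\cdot)=0$, if $h_t=\mu\cD_th$ on each interval $[t_n,t_{n+1})$ where it is defined, and if its jumps $g_n=h(t_n)-h(t_n^-)$ are smooth and satisfy
\begin{equation}\label{jump}
\|g_n\|_{C^j(\Sigma)}\le K\eta_n(\Lambda_n/\ell_n)^j\quad\text{for }0\le j\le3.
\end{equation}
Constants may depend on $K$, and $R$ is taken large depending on $K$.

\begin{lemma}\label{hest}
A $K$-admissible function satisfies $\|h\|\le CR^{-\delta}\ln R$ and
$$\frac{\|h\|_{C^1}}{\Lambda}\le C\rho\sqrt\tau\ln\Lambda,\qquad\frac{\|h\|_{C^2}}{\Lambda^2}\le C\rho\ln\Lambda,\qquad\frac{\|h\|_{C^3}}{\Lambda^3}\le C\frac{\rho}{\ell}\ln\Lambda.$$
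\end{lemma}

\begin{proof}
The operator $\Lambda^2\cD_t$ is uniformly elliptic on $\Sigma$ and has no zeroth order term. Its coefficients are bounded in every $C^j$, uniformly in $R$ and $t$. In the time $s=1/R-1/\Lambda\in[0,1)$, the equation reads $h_s=\mu\Lambda^2\cD_th$. Its evolution operator from $s'$ to $s$ is a contraction on $C^0$ and is bounded on $C^j$. It maps $C^0$ to $C^j$ with norm at most $C(s-s')^{-j/2}$. These are the standard Bernstein estimates, which only involve spatial derivatives of the coefficients.

The function $h$ is the sum of the evolutions of its jumps. Hence $\|h\|\le K\sum_n\eta_n\le C\int_0^\infty\rho\,dt\le CR^{-\delta}\ln R$. Next, $s-s_n=(t-t_n)/(\Lambda\Lambda_n)$. For $1\le j\le3$, we use \eqref{jump} in $C^j$ when $t-t_n\le\ell_n^2$, and the smoothing estimate otherwise. Since $\delta\le j/2$, we get
$$\frac{\|h(t)\|_{C^j}}{\Lambda^j}\le C\sum_{t_n\le t}\eta_n\Big(\frac{\Lambda_n}{\Lambda}\Big)^{j/2}(t-t_n+\ell_n^2)^{-j/2}\le C\Lambda^{-\delta}\sum_{t_n\le t}\frac{\ell_n^2}{\tau_n}(t-t_n+\ell_n^2)^{-j/2}.$$
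In the last sum, the terms with $\tau_n\le\tau/2$ contribute at most $C\tau^{-j/2}\ln\Lambda$. For the other terms $\ell_n\approx\ell$, and they contribute at most $C\tau^{-1}\sum_{1\le i\le C\tau/\ell^2}\ell^{2-j}i^{-j/2}$. This is $O(\tau^{-1/2})$, $O(\tau^{-1}\ln\Lambda)$ and $O(\tau^{-1}\ell^{-1})$ for $j=1,2,3$, respectively.
\end{proof}

Let $\eps_1=\min(\eps_0,c)/4$, and let $\mathcal N_a$ denote the region $|d(x)-ct|\le a\eps_1\Lambda$. In $\mathcal N_2$ we have $R+d\approx\Lambda$. There we define the phase and the curvature by
$$\psi(t,x)=d(x)-ct+(b+h)(t,p(x)),\qquad \cK(t,x)=M(ct,p(x))+\cD_th(t,p(x)).$$
Between jumps, $\psi_t=-c+\mu\cK$. The curved wave is
$$U=\phi_\pm+\chi\Big(\frac{d-ct}{\eps_1\Lambda}\Big)\big(\phi(\psi)-\phi_\pm\big)\quad\text{where }\pm(d-ct)\ge0.$$
Thus $U=\phi(\psi)$ in $\mathcal N_1$, and $U=\phi_\pm$ outside $\mathcal N_2$.

Put $\lambda=\rho\sqrt\tau\ln\Lambda$, so that $\Lambda^{-1}\ln\Lambda\le\lambda\le C\ell^{-10}$ and $\lambda^2=o(\rho)$. By \eqref{M}, $\|b\|_{C^j}\le C\ln\Lambda$. With \eqref{geo} and Lemma \ref{hest}, this gives, in $\mathcal N_2$,
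\begin{equation}\label{psi}
\begin{gathered}
|\psi-(d-ct)|\le C\ln\Lambda,\qquad|\nabla\psi-p(x)|\le C\lambda,\\
|D^2\psi|+|\cK|\le C(\Lambda^{-1}+\rho\ln\Lambda),\qquad |D^3\psi|+|\nabla\cK|=o(\rho).
\end{gathered}
\end{equation}
Outside $\mathcal N_{1/8}$, the functions $U-\phi_\pm$, $U_t$ and $D^jU$, $1\le j\le3$, are $O(e^{-\nu\Lambda})$.

\subsection{Two key lemmas}

The first lemma computes the error made by letting the direction vary. Its leading term is annihilated by $\Pi$, by the definition of $\mu$.

\begin{lemma}\label{key1}
Let $h$ be $K$-admissible. Between jumps, the residual $\cR=U_t+E\cL U-f(U)$ satisfies
$$\cR=\cK\,(\mu-E)\phi'(\psi)+o(\rho)\ \text{ in }\mathcal N_1,\qquad \cR=o(\rho)\ \text{ outside }\mathcal N_{1/4}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a local operator.} Fix $(t,x)$. Let $p=p(x)$ if $(t,x)\in\mathcal N_{1/2}$, and let $p\in\Sigma$ be arbitrary otherwise. We claim that
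\begin{equation}\label{loc}
\cL U(t,x)=-\tr\big(A_pD^2U(t,x)\big)+o(\rho).
\end{equation}
The function $U(t,\cdot)-\phi_+$ is smooth with compact support. By \eqref{cubic}, the difference to be estimated is therefore $\sum_{|\alpha|=3}(T_\alpha*\partial'^\alpha U)(x)$. Here $\partial'$ denotes derivatives along $p^\perp$, and the kernels $T_\alpha$ are homogeneous of degree $1-N$ and smooth away from $0$.

Split $T_\alpha$ with the cutoff $\chi_{L_1}$, where $L_1=\Lambda^{3/5}$. In the far part we move the three derivatives onto the kernel. Since $U$ is bounded, this part is $O(L_1^{-2})=O(\Lambda^{-6/5})=o(\rho)$. The near part is exponentially small outside $\mathcal N_{1/4}$.

In $\mathcal N_{1/2}$, consider the ball $B(x,2L_1)$. On it, \eqref{geo} and \eqref{psi} give $|\partial'\psi|\le C(\Lambda^{-2/5}+\lambda)$, whence
$$|\partial'^\alpha U|\le Ce^{-\nu|\psi|}\big(|\partial'\psi|^3+|\partial'\psi|\,|D^2\psi|+|D^3\psi|\big)=e^{-\nu|\psi|}\,o(\rho).$$
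Moreover, $\omega_p\cdot\nabla\psi\ge\frac12$ on this ball. The integral of $e^{-\nu|\psi|}$ along each of its chords parallel to $\omega_p$ is thus bounded. Consequently, the unit ball and each dyadic shell contribute $O(1)$ to $\int_{|z|\le2L_1}|z|^{1-N}e^{-\nu|\psi(t,x-z)|}dz$, and this integral is $O(\ln\Lambda)$. This proves \eqref{loc}.

The second assertion of the lemma follows. So does the first one in $\mathcal N_1\setminus\mathcal N_{1/2}$, where $\phi'(\psi)$ is exponentially small.

\emph{Step 2: the local computation.} In $\mathcal N_{1/2}$, with $p=p(x)$,
$$\tr(A_pD^2U)=(A_p\nabla\psi\cdot\nabla\psi)\,\phi''(\psi)+\tr(A_pD^2\psi)\,\phi'(\psi).$$
The vector $\nabla\psi-p$ is the gradient of a function which is constant along rays. It is thus orthogonal to $\omega_p=A_pp$, and $A_p\nabla\psi\cdot\nabla\psi=1+O(\lambda^2)=1+o(\rho)$.

The contribution of $b$ to $D^2\psi$ is $O(\Lambda^{-2}\ln\Lambda)$. Comparing the points $Z(d(x),p)$ and $Z(ct,p)$ by means of \eqref{geo}, we find
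$$|\tr(A_pD^2\psi)-\cK|\le C\Lambda^{-2}\ln\Lambda+C|d-ct|\big(\Lambda^{-2}+\Lambda^{-3}\|h\|_{C^2}\big)=(1+|\psi|)\,o(\rho).$$
Since $\phi'$ decays exponentially, we conclude that
$$\cR=(-c+\mu\cK)\phi'-E\phi''-\cK E\phi'-f(\phi)+o(\rho)=\cK(\mu-E)\phi'+o(\rho).\qedhere$$
\end{proof}

The second lemma replaces the comparison principle.

\begin{lemma}\label{key2}
There are $C_*$, $K$ and $R_0$ with the following property. Let $R\ge R_0$, let $h$ be $K$-admissible on $[0,t_{n+1})$, and assume that $\|u(t_n)-U(t_n)\|\le\eta_n$. Then $u$ exists up to $t_{n+1}$, and $\|u-U\|\le C_*\eta_n$ on $[t_n,t_{n+1})$. Moreover, there is a jump $g_{n+1}$ satisfying \eqref{jump} for which $\|u(t_{n+1})-U(t_{n+1})\|\le\eta_{n+1}$.
\end{lemma}

\begin{proof}
In this proof $\Lambda,\ell,\rho,\eta$ are evaluated at $t_n$. Until Step 4, values at $t_{n+1}$ are limits from the left. The constants $C_0,\dots,C_3$ below do not depend on $K$, while the terms $o(\cdot)$ may depend on $K$ and $C_*$. We choose $R_0$ last.

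Let $v=u-U$, so that
$$v_t=-E\cL v+f(U+v)-f(U)-\cR.$$
Let $C_0\ge1$ bound $\|S_p(t)\|$, and set $C_*=C_0+1$. Suppose that $\|v\|\le C_*\eta$ on $[t_n,t^*]$ for some $t^*\le t_{n+1}$. By Lemma \ref{key1} and \eqref{scales}, $\cR=o(\eta)$. Duhamel's formula over time intervals of length at most one and \eqref{comm} then give
\begin{equation}\label{smooth}
\|Ev(t)\|_{C^{3/2}}\le C\eta\big(1+(t-t_n)^{-3/4}\big).
\end{equation}

\emph{Step 1: localization near a planar wave.} Fix $x^*\in\R^N$. If $(t^*,x^*)\in\mathcal N_{1/2}$, take $p=p(x^*)$ and $\xi^*=\psi(t^*,x^*)$. Otherwise take any $p\in\Sigma$, and $\xi^*=\pm\Lambda$ according to the sign of $d(x^*)-ct^*$. Introduce the moving coordinates
$$x=x^*+c(t-t^*)\omega_p+z,\qquad z=(\xi-\xi^*)\omega_p+y,\quad y\in p^\perp,$$
and let $L=\ell^3$. Consider the cylinder $t_n\le t\le t^*$, $|z|\le2L$.

In the first case the cylinder lies in $\mathcal N_1$. Along $z=0$ the time derivative of $\psi$ is $\mu\cK$, and in the cylinder $|\nabla\psi-p|\le C(L/\Lambda+\lambda)$. Hence
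\begin{equation}\label{flat}
|\psi-\xi|\le C\big(\ell^2\sup|\cK|+L^2/\Lambda+L\lambda\big)\le C\ell^{-7}.
\end{equation}
In the second case the cylinder lies outside $\mathcal N_{1/4}$, and both $U$ and $\phi(\xi)$ are exponentially close to $\phi_\pm$ on it. In either case $|U-\phi(\xi)|\le C\ell^{-7}$ on the cylinder.

In the moving coordinates, $\tilde v=\chi_L(z)v$ solves $\tilde v_t=\cA_p\tilde v+F-\chi_L\cR$, where
$$F=[\cL,\chi_L]Ev-c(\partial_\xi\chi_L)v+\chi_L\big(f(U+v)-f(U)-f'(\phi(\xi))v\big).$$
By \eqref{comm}, \eqref{scales} and \eqref{smooth},
$$\int_{t_n}^{t^*}\|F\|\,dt\le C\ell^2\big(L^{-1}+\ell^{-7}+\eta\big)\eta=o(\eta).$$

\emph{Step 2: the bound on $v$.} In the second case, $\chi_L\cR=o(\rho)$. In the first case, \eqref{scales} and \eqref{psi} give $\cK=o(\eta)=\ell^2o(\rho)$. Lemma \ref{key1} and \eqref{flat} then yield
$$\chi_L\cR=F_1+o(\rho),\qquad F_1=\chi_L\cK\,(\mu-E)\phi'(\xi).$$
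Also $\nabla(\chi_L\cK)=o(\rho)$, by \eqref{psi} and $L=\ell^3$. As $\langle\phi^*,(\mu-E)\phi'\rangle=0$, we may subtract from $\chi_L\cK$ its value at $\xi=0$ when computing $\Pi F_1$. This shows that $\Pi F_1=o(\rho)$. By Lemma \ref{lin},
$$\int_{t_n}^{t^*}\|S_p(t^*-t)\chi_L\cR\|\,dt\le\ell^2o(\rho)+C\sup|\cK|\,\ln\Lambda=o(\eta).$$
Therefore, in both cases,
\begin{equation}\label{duh}
\tilde v(t^*)=S_p(t^*-t_n)\tilde v(t_n)+o(\eta),
\end{equation}
uniformly with respect to $x^*$. Evaluating at $z=0$ gives $\|v(t^*)\|\le C_0\eta+o(\eta)<C_*\eta$ for large $R$. By continuity, $u$ exists and $\|v\|\le C_*\eta$ on the whole interval $[t_n,t_{n+1}]$.

\emph{Step 3: the form of $v$ at time $t_{n+1}$.} Take $t^*=t_{n+1}$. By \eqref{duh} and \eqref{struct}, for every $x^*$ there is a function $a$ such that
\begin{equation}\label{form}
v=a(y)\phi'(\xi)+o(\eta)\ \text{ for }|z|\le L,\qquad\|a\|+\ell\|\nabla a\|\le C_1\eta.
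\end{equation}
Fix $\xi_1$ with $\phi'(\xi_1)\ne0$. For $p\in\Sigma$, let $x(p)$ be the point of the ray $Z(\cdot,p)$ at which $\psi(t^*,\cdot)=\xi_1$. Define the continuous function
$$a_0(p)=\frac{v(t^*,x(p))\cdot\phi'(\xi_1)}{|\phi'(\xi_1)|^2},\qquad\text{so that }\|a_0\|\le C_2\eta.$$

If $|\xi^*|\ge\ell$, then \eqref{form} gives $v(t^*,x^*)=o(\eta)$. If $|\xi^*|\le\ell$, then $x(p(x^*))$ has the coordinates $\xi=\xi_1$, $y=0$, and lies in $|z|\le L$. Thus $a_0(p(x^*))=a(0)+o(\eta)$. It follows that, at time $t^*$,
\begin{equation}\label{a0}
v=a_0(p(x))\,\phi'(\psi)+o(\eta)\ \text{ in }\mathcal N_1,\qquad v=o(\eta)\ \text{ outside }\mathcal N_{1/2}.
\end{equation}

Now take $x^*=x(p)$, and let $|p'-p|\le\ell/\Lambda$. Since $\|b+h\|_{C^1}\le\Lambda$ for large $R$, the distance from $x(p')$ to $x^*$ is at most $\Lambda|p'-p|$ times a constant independent of $K$. By \eqref{flat}, the $\xi$-coordinate of $x(p')$ is $\xi_1+O(\ell^{-7})$. Hence \eqref{form} gives
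\begin{equation}\label{osc}
|a_0(p')-a_0(p)|\le C_3\,\eta\,\frac{\Lambda|p'-p|}{\ell}+o(\eta).
\end{equation}

\emph{Step 4: the correction.} Let $\eps\in(0,\frac12)$ satisfy $2C_3\eps\|\phi'\|\le\frac14$. Put $r=\eps\ell/\Lambda$ and
$$g_{n+1}(p)=\frac{\int_\Sigma\chi((p-p')/r)\,a_0(p')\,dp'}{\int_\Sigma\chi((p-p')/r)\,dp'}.$$
The $C^j$ norm of $g_{n+1}$ is bounded by a geometric constant times $C_2\eta\,r^{-j}$. So \eqref{jump} holds with a constant $K$ depending only on $C_2$, $\eps$ and $\Sigma$. This fixes $K$.

By \eqref{osc}, $\|g_{n+1}-a_0\|\le2C_3\eps\eta+o(\eta)$. The jump changes $U$ by $g_{n+1}\phi'(\psi)+O(\eta^2)$ in $\mathcal N_1$, and by an exponentially small amount elsewhere. In view of \eqref{a0}, after the jump,
$$\|u(t_{n+1})-U(t_{n+1})\|\le\tfrac14\eta_n+o(\eta_n)\le\tfrac12\eta_n\le\eta_{n+1}$$
for $R$ large.
\end{proof}

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}

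\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1: global existence.} We have $U(0,\cdot)=\phi(d)+O(e^{-\nu R})$ and $\eta_0=R^{-19\delta/10}$. Hence $\|u_0-U(0)\|\le\eta_0$ for large $R$. By Lemma \ref{key2} and induction, $u$ is global, and there is a $K$-admissible function $h$ on $[0,+\infty)$ such that
\begin{equation}\label{glob}
\|u(t)-U(t)\|\le C\eta(t)\le C\tau^{-9/10}\quad\text{for all }t\ge0.
\end{equation}

\emph{Step 2: convergence of the phase.} From now on $R$ is fixed, and constants may depend on it. Between jumps, $\|h_t\|\le C\rho\ln\Lambda$ by Lemma \ref{hest}. The jumps after time $t$ have total size $O(t^{-\delta})$. Therefore $h(t)$ converges uniformly to a continuous function $h_\infty$, and $\|h(t)-h_\infty\|=O(t^{-\delta}\ln t)$.

By \eqref{M}, $M(r,p)=(N-1)/r+O(r^{-2})$ in $C^1(\Sigma)$. Thus there is $b_\infty\in C^1(\Sigma)$ with
$$b(t,p)=\frac{\mu(N-1)}{c}\ln t+b_\infty(p)+O(1/t).$$

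In $\mathcal N_1$, for large $t$, we have $d(x)\approx t$ and $x=d(x)\,\omega_p+R\nabla H_\Omega(p)$ with $p=p(x)$. Since $\gamma(\omega_p)=1$ and $\nabla\gamma(\omega_p)=p$, Taylor's formula gives
$$\gamma(x)=d(x)+RH_\Omega(p)+O(1/t),\qquad\nabla\gamma(x)=p+O(1/t).$$
As $\|h(t)\|_{C^1}=O(\sqrt t)$, it follows that, with $\Theta=RH_\Omega-b_\infty-h_\infty$,
$$\psi(t,x)=\gamma(x)-ct+\frac{\mu(N-1)}{c}\ln t-\Theta(\nabla\gamma(x))+O(t^{-\delta}\ln t)\quad\text{in }\mathcal N_1.$$
Outside $\mathcal N_1$, both $U$ and the profile in \eqref{main} are exponentially close to the same state $\phi_\pm$. Together with \eqref{glob}, this proves \eqref{main}.
\end{proof}

The radius $R_0$ depends on $\Omega$ only through bounds on the derivatives of $H_\Omega$ and on the principal curvatures. It can therefore be chosen uniformly for the bodies $\Omega+sW$, $0\le s\le1$.

\begin{proof}[Proof of Theorem \ref{th3}]
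Let $w$ solve $w_t=w_{\xi\xi}+f(w)$ with $w(0,\cdot)={\bf 1}_{(-\infty,0]}$. Then $0\le w\le1$. By the theorem of Fife and McLeod \cite{FM}, there is $\xi_0\in\R$ such that
$$\|w(t,\cdot)-\phi(\cdot-ct-\xi_0)\|\le Ce^{-\nu t}.$$
For the moment, modify $f$ outside $[-1,2]$ so that it is globally Lipschitz continuous.

Fix $x^*$, and let $p\in\Sigma$ be such that the affine function $d_p(x)=p\cdot x-RH_\Omega(p)$ equals $d$ at $x^*$. The function $w(t,d_p(x))$ solves \eqref{eq}. Its initial value differs from $u_0$ by the characteristic function of the set $G=\{d_p\le0<d\}$. We claim that
\begin{equation}\label{sliver}
|G\cap B(x^*,r)|\le Cr^{N+1}/R\quad\text{for all }r>0.
\end{equation}
It suffices to consider $r\le\eps R$ for a small fixed $\eps$. If $|d(x^*)|\ge\eps_0R/2$, the intersection is empty. Otherwise \eqref{geo} gives $0\le d-d_p\le Cr^2/R$ in $B(x^*,r)$. The intersection then lies in the slab $-Cr^2/R\le d_p\le0$, and \eqref{sliver} follows.

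By Lemma \ref{heat}, the function $V=|u-w(t,d_p)|$ satisfies
$$V(t)\le C\,\Gamma_t*{\bf 1}_G+C\int_0^t\Gamma_{t-s}*V(s)\,ds.$$
Iterating, with the help of $\Gamma_t*\Gamma_s\le C\Gamma_{t+s}$, gives $V(t)\le Ce^{Ct}\,\Gamma_t*{\bf 1}_G$. We evaluate this at $x^*$ and sum \eqref{sliver} over the radii $2^j\sqrt t$, $j\geq0$. As $x^*$ is arbitrary, we obtain
$$\|u(t)-w(t,d)\|\le Ce^{Ct}\sqrt t/R.$$

Choose $T=\beta\ln R$, with $\beta>0$ so small that the right-hand side is at most $R^{-1/2}$ on $[0,T]$ for large $R$. Then $u$ stays in $[-1,2]$ on $[0,T]$, so the modification of $f$ plays no role. Furthermore,
$$\|u(T)-\phi(d-cT-\xi_0)\|\le R^{-1/2}+CR^{-\nu\beta}\le R^{-2\delta}$$
for some fixed $\delta\in(0,1/20]$ and all large $R$. The function $u(T)$ is uniformly continuous. The function $d-cT-\xi_0$ is the signed distance $d_R$ associated with the body $\Omega+sW$, where $s=(cT+\xi_0)/R\in[0,1]$.

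By Theorem \ref{th1}, (A2) holds with $\mu=1$, so Theorem \ref{th2} applies from time $T$ on. The shift in time adds a constant to $\Theta$ and an error $O(1/t)$ to \eqref{main}. This completes the proof.
\end{proof}

\end{document}
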